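\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}_q}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\di}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Persistence exponents via the argument principle:\\ Gaussian MA(1)-processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_n=\rho\xi_{n-1}+\xi_n$, where the $\xi_i$ are independent standard normal
random variables. Aurzada, Bothe, Druet, Kettner and Profeta showed that the
exponential decay rate $\lambda_\rho$ of $\PP(X_0\ge0,\dots,X_N\ge0)$ is the leading
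eigenvalue of an integral operator on a Hilbert space of analytic functions, and
that it is given by a power series in $\rho$ for $|\rho|<0.332$. We give a short,
self-contained proof of their theorem. The operator is treated by Fourier
inversion. The power series and its radius of convergence are obtained together,
from a renewal equation and the argument principle. The proof needs no perturbation
theory and no numerical computation. It yields the eigenvalue statement on a larger
range of $\rho$, and the expansion for $|\rho|<1/3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Persistence probabilities for moving average processes}

Let $\gamma$ denote the standard Gaussian measure on $\R$, with density
$\phi(x)=(2\pi)^{-1/2}e^{-x^2/2}$. Given $\rho\in\R$ and independent random
variables $\xi_{-1},\xi_0,\xi_1,\dots$ with law $\gamma$, consider the MA(1)-process
\[
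X_n:=\rho\xi_{n-1}+\xi_n,\qquad n\ge0,
\]
and its persistence probabilities
\[
p_N:=\PP(X_0\ge0,\dots,X_N\ge0).
\]
This paper is about the dependence on $\rho$ of the persistence exponent
$\lambda_\rho=\lim_{N\to\infty}p_N^{1/N}$. Background on persistence can be found in
the surveys \cite{BMS} (physics) and \cite{AS} (mathematics).

For moving averages, the problem goes back to Majumdar and Dhar \cite{MD}. A general
description of the exponent as an eigenvalue is given in \cite{AMZ}. For uniform and
Laplace innovations, the generating function of $(p_N)$ is known explicitly
\cite{AR1,AR2}. In the Gaussian case, Aurzada, Bothe, Druet, Kettner and Profeta
\cite{ABDKP} expanded $\lambda_\rho$ in powers of $\rho$, following the treatment of
autoregressive processes in \cite{AK}. Our aim is a simpler proof of their main
result, \cite[Theorem~2]{ABDKP}.

\subsection{The eigenvalue problem}

The relevant operator is
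\begin{equation}\label{eqn:T}
T_\rho f(x):=\int_{-\rho x}^\infty f(y)\phi(y)\di y,\qquad x\in\R.
\end{equation}
Indeed, by Fubini's theorem, $T_\rho^{N+1}\one(x)$ is the probability that
$X_0,\dots,X_N\ge0$ when $\xi_{-1}$ is replaced by $x$. Hence
\begin{equation}\label{eqn:pN}
p_N=\int_\R T_\rho^{N+1}\one\di\gamma .
\end{equation}

The proof in \cite{ABDKP}, which is the only one we are aware of, has four stages.
First, $T_\rho$ is expanded into a series of rank-one operators on a Hilbert space
$\HH$. Second, the reproducing kernel of $\HH$ is used to verify the hypotheses of
the Krein--Rutman theorem. Third, Kato's perturbation theory shows that
$\lambda_\rho$ is analytic near $0$. Fourth, the radius of convergence is bounded by
Lagrange--B\"urmann inversion, a computation of convolution powers, a majorant for
the resulting multiple series, and a numerical check.

We replace the first two stages by one Fourier integral and a compactness argument.
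The main saving is in the last two stages, which we replace by the following
observation. The exponent solves a scalar equation
\begin{equation}\label{eqn:scalar}
\lambda\Big(\lambda-\frac12\Big)
=\frac{\arctan\rho}{2\pi}+\sum_{k=2}^\infty\frac{\kappa_k(\rho)}{\lambda^{k-1}}
\end{equation}
with rapidly decreasing coefficients. On the line $\Re\lambda=1/4$, the left-hand
side is real and at most $-1/16$. For complex $|\rho|<1/3$, a crude estimate shows
that the real part of the right-hand side exceeds $-1/16$ there. So no solution can
cross this line, and the solution that starts at $\lambda_0=1/2$ remains simple and
holomorphic in $\rho$.

Several ingredients come from earlier work. Equation \eqref{eqn:scalar} is derived
for $\rho\in[0,1]$ in \cite[Section~5]{ABDKP}, together with bounds on the
$\kappa_k$ that are similar to ours. The comparison of a bounded eigenfunction with
$\one$ is also used in that paper. Identifying the exponent through a zero of the
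denominator of a generating function is the method of \cite{MD,AR1,AR2}. Counting
zeros inside a contour, for a complex parameter, is how Sokal treated the roots of
the deformed exponential function; see the account in \cite{Kuz}. Our construction
of a non-negative eigenfunction is the classical resolvent argument from
Krein--Rutman theory. None of these results is assumed below.

\medskip
Section~\ref{sec:results} contains the statements. In Section~\ref{sec:proofs} we
prove those that concern the operator, and in Section~\ref{sec:radius} we prove the
series expansion.

\section{Main results}\label{sec:results}

Let $\hh_n:=(-1)^n(n!)^{-1/2}\phi^{(n)}/\phi$, $n\ge0$, be the normalized Hermite
polynomials. We need three standard facts (see \cite[Chapter~6]{AAR}): they form an
orthonormal basis of $L^2(\gamma)$, they satisfy $\hh_{n+1}'=\sqrt{n+1}\,\hh_n$, and
\begin{equation}\label{eqn:gen}
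e_w(x):=e^{iwx}=e^{-w^2/2}\sum_{n=0}^\infty\frac{(iw)^n}{\sqrt{n!}}\,\hh_n(x),
\qquad w\in\C.
\end{equation}
As in \cite{ABDKP}, for $0<q<1$ we work in the complex Hilbert space
\[
\HH:=\Big\{f=\sum_{n=0}^\infty a_n\hh_n\ :\
\|f\|^2:=\sum_{n=0}^\infty|a_n|^2q^{-n}<\infty\Big\}.
\]
Clearly $\|\one\|=1$ and $\|f\|_{L^1(\gamma)}\le\|f\|_{L^2(\gamma)}\le\|f\|$. We will
see that these series converge locally uniformly to analytic functions on $\R$.

The first result makes sure that the spectral radius $r(T_\rho)$ on $\HH$ is defined.

\begin{theorem}\label{thm:compact}
Let $0<q<1$ and $-\sqrt q<\rho<\sqrt q$. Then \eqref{eqn:T} defines a compact
operator on $\HH$.
\end{theorem}

The second result is the main theorem.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] Let $0<q<1$ and $-\sqrt q<\rho<\sqrt q$. Then $\lambda_\rho:=r(T_\rho)$
lies in $(0,1)$, and
\[
\PP(X_0\ge0,\dots,X_N\ge0)=\lambda_\rho^{N+o(N)}.
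\]
In particular, $\lambda_\rho$ does not depend on $q$. It is the largest eigenvalue
of $T_\rho$ on $\HH$, and its eigenspace is spanned by a function $f_\rho$ with
$f_\rho(x)\ge0$ for all $x\in\R$.
\item[(b)] There are real numbers $K_n$ such that
\[
\lambda_\rho=\sum_{n=0}^\infty K_n\rho^n\qquad\text{for all }-\tfrac13<\rho<\tfrac13 .
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~2]{ABDKP}. There, the eigenvalue statement requires
$\rho^2<\frac{1-q}{1+q^{-1}}=q\,\frac{1-q}{1+q}$, and the expansion is stated for
$|\rho|<r_0$ with some $r_0>0.332$.

From spectral theory we use only Gelfand's formula $r(T)=\lim_n\|T^n\|^{1/n}$ and
the fact that every non-zero point in the spectrum of a compact operator is an
eigenvalue (see \cite[Chapter~VII]{Conway}).

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $f=\sum_n a_n\hh_n\in\HH$, viewed at first as an element of $L^2(\gamma)$, and
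let $\tilde f(w):=\int e_wf\di\gamma$ be the Fourier transform of $f\phi$. By
\eqref{eqn:gen} and the Cauchy--Schwarz inequality, for $w\in\R$,
\begin{equation}\label{eqn:decay}
|\tilde f(w)|=e^{-w^2/2}\Big|\sum_{n=0}^\infty a_n\frac{(iw)^n}{\sqrt{n!}}\Big|
\le\|f\|\,e^{-(1-q)w^2/2}.
\end{equation}
Thus the inversion formula
$f(y)\phi(y)=\frac1{2\pi}\int_\R\tilde f(w)e^{-iwy}\di w$ provides an analytic
version of $f$, with $\sup|f\phi|\le C_q\|f\|$. In particular, convergence in $\HH$
implies locally uniform convergence, and point evaluations are bounded.

By the same formula, the derivative $(T_\rho f)'(x)=\rho\,(f\phi)(-\rho x)$ is the
function
\begin{equation}\label{eqn:A}
A_\rho f:=\frac{\rho}{2\pi}\int_\R\tilde f(w)\,e_{\rho w}\di w .
\end{equation}
From \eqref{eqn:gen} we get $\|e_{\rho w}\|=e^{(q^{-1}-1)\rho^2w^2/2}$, so the
integrand has norm at most
\[
\|f\|\exp\big(-(1-q)(1-\rho^2/q)\,w^2/2\big).
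\]
Since $\rho^2<q$, the integral converges in $\HH$, and $A_\rho$ is bounded.

Next, let $W\hh_n:=\hh_{n+1}/\sqrt{n+1}$. In the orthonormal basis $(q^{n/2}\hh_n)$
of $\HH$, this is a weighted shift with weights $(q(n+1))^{-1/2}\to0$. Hence $W$ is
compact, and so is $Jg:=Wg-Wg(0)\one$. We have $Jg(x)=\int_0^xg(y)\di y$ for
polynomials $g$, and by continuity for all $g\in\HH$. Therefore
$T_\rho=T_0+JA_\rho$. As $T_0$ is bounded and has rank one, $T_\rho$ is compact.
\end{proof}

\begin{remark}
For complex $\rho$, \eqref{eqn:gen} gives
$\|e_{\rho w}\|\le e^{(1+q^{-1})|\rho|^2w^2/2}$. By \eqref{eqn:decay} and
\eqref{eqn:A}, the operator $T_0+JA_\rho$ is therefore holomorphic in the disc
$|\rho|^2<\frac{1-q}{1+q^{-1}}$. This recovers the radius for the operator series in
\cite[Theorem~1]{ABDKP}. We do not need that series.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Write $T=T_\rho$ and $r=r(T)$. If $\xi_{-1},\dots,\xi_N\in[|\rho|,1]$, then
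$X_0,\dots,X_N\ge0$. Also, $X_0,X_2,X_4,\dots$ are independent. Hence
\begin{equation}\label{eqn:trivial}
\gamma([|\rho|,1])^{N+2}\le p_N\le2^{-N/2}.
\end{equation}
By \eqref{eqn:pN} we have $p_N\le\|T^{N+1}\|$, so Gelfand's formula gives $r>0$.
Since $T$ is compact, it has an eigenfunction $g$ whose eigenvalue has modulus $r$.
This function is bounded, because $|Tg|\le\|g\|_{L^1(\gamma)}$. Normalize it so that
$|g|\le1$. As the kernel of $T$ is non-negative,
\begin{equation}\label{eqn:lower}
r^n|g(x)|=|T^ng(x)|\le T^n\one(x),\qquad x\in\R,\ n\ge0.
\end{equation}
With $c:=\int|g|\di\gamma>0$, integration gives $c\,r^{N+1}\le p_N\le\|T^{N+1}\|$.
Thus $p_N^{1/N}\to r$, and $r<1$ by \eqref{eqn:trivial}. This proves
$p_N=r^{N+o(N)}$.

For $0<z<1/r$, let $F_z:=\sum_{n\ge0}z^nT^n\one\in\HH$. This function is
non-negative, and $\|F_z\|\ge\int F_z\di\gamma\ge c/(1-rz)$ by \eqref{eqn:lower}.
The unit vectors $G_z:=F_z/\|F_z\|$ therefore satisfy
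\[
G_z-zTG_z=\one/\|F_z\|\longrightarrow0\qquad\text{as }z\uparrow1/r.
\]
By compactness, $TG_z$ converges along some sequence $z\uparrow1/r$, and then so
does $G_z$. The limit $f_\rho$ of $G_z$ is a non-negative unit vector with
$Tf_\rho=rf_\rho$.

Finally, let $f\in\HH$ be any eigenfunction with an eigenvalue $\mu\ne0$. Then
\begin{equation}\label{eqn:nonzero}
f(0)\ne0 .
\end{equation}
Indeed, $f$ is analytic and $\mu f'(x)=\rho\,(f\phi)(-\rho x)$. If $f$ had a zero of
order $m\ge1$ at $0$, the left-hand side would have order exactly $m-1$ there, while
the right-hand side would be $O(x^m)$. So evaluation at $0$ is injective on the
eigenspace of $r$, which is therefore spanned by $f_\rho$.
\end{proof}

\section{Radius of convergence}\label{sec:radius}

In this section we prove Theorem~\ref{thm:main}(b). Let
$\DD:=\{\rho\in\C:|\rho|<1/3\}$. For $\rho\in\DD$, define
\[
v_0:=\one,\qquad v_{k+1}(x):=\int_{-\rho x}^0v_k(y)\phi(y)\di y,\qquad
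\kappa_k(\rho):=\int_0^\infty v_k(x)\phi(x)\di x .
\]
Here $x$ may be complex in the definition of $v_{k+1}$, and we integrate along a
line segment. By induction, $v_k$ is holomorphic in $(\rho,x)\in\DD\times\C$. Noting
that $\kappa_0=1/2$, we set
\begin{align*}
E_\rho(z)&:=\sum_{k=1}^\infty\kappa_k(\rho)z^{k-1},\\
D_\rho(z)&:=1-\sum_{k=0}^\infty\kappa_k(\rho)z^{k+1}=1-\frac z2-z^2E_\rho(z).
\end{align*}
Equation \eqref{eqn:scalar} is $D_\rho(1/\lambda)=0$. The first lemma shows that
these definitions make sense and contains the only estimate that we need.

\begin{lemma}\label{lem:bound}
The function $E_\rho(z)$ is holomorphic in $(\rho,z)\in\DD\times\C$, and
\[
\Re E_\rho(z)>-\frac1{16}\qquad\text{for }\rho\in\DD,\ |z|\le4 .
\]
\end{lemma}

\begin{proof}
For $\rho\in\DD$ and $x\in\C$ we have
\[
|v_k(x)|\le\frac{3^{-k(k+1)/2}}{(2\pi)^{k/2}}\,\frac{|x|^k}{k!}\,e^{|x|^2/16}.
\]
This follows by induction: on the segment of integration, $|y|\le|x|/3$, and so
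$e^{|y|^2/16}\,|e^{-y^2/2}|\le e^{9|y|^2/16}\le e^{|x|^2/16}$. Hence each $\kappa_k$
is holomorphic on $\DD$ and, with $\sigma:=\sqrt{8/7}$,
\[
|\kappa_k(\rho)|\le\frac{3^{-k(k+1)/2}}{(2\pi)^{k/2}}\,\sigma^{k+1}m_k,
\qquad\text{where }m_k:=\int_0^\infty\frac{x^k}{k!}\,\phi(x)\di x .
\]
Since $m_0,m_1\le1/2$ and $m_{k+2}=m_k/(k+2)$, we have $m_k\le1/4$ for $k\ge2$. In
particular, the series $E_\rho(z)$ converges locally uniformly on $\DD\times\C$.
Further, $\sigma^3<5/4$, $4\sigma/\sqrt{2\pi}<2$, and $k(k+1)/2\ge3(k-1)$ for all
integers $k$. Thus
\begin{equation}\label{eqn:tail}
\begin{aligned}
2\pi\sum_{k=2}^\infty4^{k-1}|\kappa_k(\rho)|
&\le\sigma^3\sum_{k=2}^\infty\Big(\frac{4\sigma}{\sqrt{2\pi}}\Big)^{k-2}3^{-k(k+1)/2}\\
&\le\frac54\sum_{k=2}^\infty\frac{2^{k-2}}{27^{k-1}}=\frac1{20}.
\end{aligned}
\end{equation}

For $\rho>0$, the number $\kappa_1(\rho)$ is the planar Gaussian measure of the
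wedge $\{(x,y):-\rho x<y<0\}$. So $2\pi\kappa_1(\rho)=\arctan\rho$, and this extends
to $\DD$ by the identity theorem. From
$\arctan\rho=\frac1{2i}\log\frac{1+i\rho}{1-i\rho}$ we get
\begin{align*}
|\Re\arctan\rho|&=\tfrac12\big|\arg(1-|\rho|^2+2i\Re\rho)\big|\\
&\le\tfrac12\arg(1-|\rho|^2+2i|\rho|)=\arctan|\rho|<\tfrac13 .
\end{align*}
Together with \eqref{eqn:tail}, this gives
$2\pi\Re E_\rho(z)>-\frac13-\frac1{20}>-\frac\pi8$ for $|z|\le4$. The last step only
uses $\pi>3.1$.
\end{proof}

The second lemma links $D_\rho$ to the persistence exponent.

\begin{lemma}\label{lem:renewal}
For real $\rho\in\DD$, the smallest positive zero of $D_\rho$ is $1/\lambda_\rho$.
\end{lemma}

\begin{proof}
Fix any $q\in(1/9,1)$, so that Section~\ref{sec:proofs} applies, and put
$u_n:=T_\rho^n\one(0)$. Splitting the integral \eqref{eqn:T} at $0$ gives
$T_\rho f(x)=T_\rho f(0)+\int_{-\rho x}^0f(y)\phi(y)\di y$. By induction,
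$T_\rho^n\one=\sum_{k=0}^nu_{n-k}v_k$. Integrating this against $\phi$ over
$(0,\infty)$, we obtain the renewal equation
\[
u_{n+1}=\sum_{k=0}^n\kappa_k(\rho)\,u_{n-k},\qquad u_0=1.
\]
Since $u_n=O(\|T_\rho^n\|)$, the series $U(z):=\sum_{n\ge0}u_nz^n$ converges for
$0\le z<1/\lambda_\rho$, and the renewal equation says that $D_\rho(z)U(z)=1$ there.
So $D_\rho$ has no zero in $[0,1/\lambda_\rho)$. On the other hand,
\eqref{eqn:lower} and \eqref{eqn:nonzero} give $u_n\ge|g(0)|\lambda_\rho^n$ with
$g(0)\ne0$. Hence $U(z)\to\infty$ as $z\uparrow1/\lambda_\rho$, and
$D_\rho(1/\lambda_\rho)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\Gamma$ be the circle $|z-2|=2$, which corresponds to the line
$\Re\lambda=1/4$ under $z=1/\lambda$. On $\Gamma$ we have $|z|^2=2(z+\bar z)$, hence
$|z|^2(1-z/2)=-z^2$, and therefore
\begin{equation}\label{eqn:factor}
D_\rho(z)=\Big(1-\frac z2\Big)\big(1+|z|^2E_\rho(z)\big),\qquad z\in\Gamma .
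\end{equation}
The first factor has modulus one. The second has positive real part by
Lemma~\ref{lem:bound}, since $|z|\le4$. So $D_\rho$ has no zero on $\Gamma$ for any
$\rho\in\DD$. By the argument principle, the number of zeros inside $\Gamma$,
counted with multiplicity, is continuous in $\rho$ and thus constant on $\DD$. It
equals one, because $D_0(z)=1-z/2$. This unique zero is
\[
\zeta(\rho)=\frac1{2\pi i}\oint_\Gamma z\,\frac{D_\rho'(z)}{D_\rho(z)}\di z ,
\]
which is holomorphic on $\DD$. It never vanishes, since $0\in\Gamma$.

Now let $\rho\in\DD$ be real. Then $D_\rho$ is real on $\R$, with $D_\rho(0)=1$, and
$D_\rho(4)<0$ by \eqref{eqn:factor}. So its smallest positive zero lies in $(0,4)$
and must be $\zeta(\rho)$. Lemma~\ref{lem:renewal} gives
$\lambda_\rho=1/\zeta(\rho)$. The Taylor series of $1/\zeta$ at $0$ converges to
$1/\zeta$ on all of $\DD$, and its coefficients $K_n$ are real because $1/\zeta$ is
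real on $(-\frac13,\frac13)$.
\end{proof}

\begin{remark}
The $K_n$ can be read off from \eqref{eqn:scalar}. For instance,
$\kappa_2(\rho)=-\rho^3/(8\pi)+O(\rho^5)$, and the terms with $k\ge3$ contribute
$O(\rho^6)$. This gives
\[
\lambda_\rho=\frac12+\frac{\rho}{\pi}-\frac{2\rho^2}{\pi^2}
+\Big(\frac8{\pi^3}-\frac5{6\pi}\Big)\rho^3+O(\rho^4),
\]
in agreement with the values in \cite[Theorem~3]{ABDKP}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAR} G.~E. Andrews, R.~Askey and R.~Roy.
\emph{Special Functions}. Cambridge University Press, 1999.

\bibitem{ABDKP} F.~Aurzada, D.~Bothe, P.-\'E. Druet, M.~Kettner and C.~Profeta.
Persistence exponents via perturbation theory: Gaussian MA(1)-processes.
\emph{Studia Math.} 283 (2025), 257--280. Theorem and section numbers refer to
arXiv:2407.06870.

\bibitem{AK} F.~Aurzada and M.~Kettner.
Persistence exponents via perturbation theory: AR(1)-processes.
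\emph{J. Stat. Phys.} 177 (2019), 651--665.

\bibitem{AMZ} F.~Aurzada, S.~Mukherjee and O.~Zeitouni.
Persistence exponents in Markov chains.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 1411--1441.

\bibitem{AR1} F.~Aurzada and K.~Raschel.
Persistence probabilities for MA(1) sequences with uniform innovations.
arXiv:2507.04427.

\bibitem{AR2} F.~Aurzada and K.~Raschel.
Persistence probabilities of MA(1) sequences with Laplace innovations and
$q$-deformed zigzag numbers. arXiv:2512.14152.

\bibitem{AS} F.~Aurzada and T.~Simon.
Persistence probabilities and exponents. In \emph{L\'evy Matters V}, Lecture Notes
in Math. 2149, Springer, 2015, 183--224.

\bibitem{BMS} A.~J. Bray, S.~N. Majumdar and G.~Schehr.
Persistence and first-passage properties in nonequilibrium systems.
\emph{Adv. Phys.} 62 (2013), 225--361.

\bibitem{Conway} J.~B. Conway.
\emph{A Course in Functional Analysis}. Second edition, Springer, 1990.

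\bibitem{Kuz} A.~Kuznetsov.
On series expansions of zeros of the deformed exponential function.
arXiv:2412.02462.

\bibitem{MD} S.~N. Majumdar and D.~Dhar.
Persistence in a stationary time series.
\emph{Phys. Rev. E} 64 (2001), 046123.

\end{thebibliography}

\end{document}
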